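\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\gerg}{\mathfrak{g}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\codim}{codim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
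\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Non-faithful wall-crossing actions on Hilbert schemes and hypertoric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this paper, we show that the fundamental group of the stringy K\"ahler moduli space need not act faithfully on the derived category. For the action constructed by Halpern-Leistner and Sam, we give a criterion, in terms of the faces of a zonotope, for two meridians to act by commuting autoequivalences. As a first application, we prove that the action is not faithful for the Hilbert scheme of $n$ points on the minimal resolution of any Kleinian singularity, if $n=7,10,11$ or $n\geq13$. The new relations persist after redundant walls are removed. As a second application, we give smooth hypertoric varieties and smooth toric Calabi--Yau varieties on which a pure braid subgroup acts through its abelianization.
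\end{abstract}
\maketitle

\section{Introduction}

Mirror symmetry predicts that the derived category of a Calabi--Yau variety carries an action of the fundamental group of a space $\calK$, called the stringy K\"ahler moduli space. For symplectic resolutions, such an action was conjectured by Bezrukavnikov and Okounkov (cf.\ \cite[Conjecture 1]{ABM}). Halpern-Leistner and Sam \cite{HLS} constructed it for GIT quotients of quasi-symmetric representations and for hyperk\"ahler quotients of linear representations, such as Nakajima quiver varieties and hypertoric varieties. In these cases $\calK$ is the complement of a toric arrangement, and $\pi_1(\calK)$ generalizes the pure affine braid group.

Once the action exists, one wants to know which group of autoequivalences it produces. Donovan and Segal raise this question in \cite[section 1]{DS}, and they point out that the physical prediction leaves open whether the action is faithful. Faithfulness has been proved for braid groups acting on resolutions of Kleinian singularities (\cite{ST}, \cite{BT}), for affine braid groups in type $A$ (\cite{IUU}), for the deformations of type $A$ resolutions (\cite{DS}), and for the arrangements attached to 3-fold flops (\cite{HW}). Further faithful actions on 3-folds were found recently in \cite{DZ} and \cite{Zh}. As far as we know, no kernel has been found in the setting of \cite{HLS}, apart from the trivial one that appears when the arrangement has redundant hyperplanes.

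In the first half of this paper we find a source of relations among wall-crossing functors which do not hold in $\pi_1(\calK)$. In the second half we use it to answer the faithfulness question negatively.

Let us fix the notation needed for the statements. Let $X$ be a self-dual representation of a connected reductive group $G$, with nonzero weights $\pm\beta_1,\ldots,\pm\beta_s$, and put $Z=\sum_j[-\frac12,\frac12]\beta_j$. The window at a real character $\delta$ is generated by the bundles $V(\chi)\otimes\calO_X$ with $\chi+\rho-\delta\in Z$. It jumps along a periodic hyperplane arrangement $\calH$, and $\calK$ is the complexified complement of $\calH$ modulo integral characters. The group $\pi_1(\calK)$ acts on $D^b(X_\ell)$, where $X_\ell$ is a generic GIT quotient. If $X=R\oplus\gerg$ with $R$ symplectic, it also acts on $D^b(Y_\ell)$, where $Y_\ell$ is the hyperk\"ahler quotient of $R$.

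In section 3, we study the action near a point $\delta_0$ at which several hyperplanes meet. Each weight $\chi$ of the window at $\delta_0$ determines a face of $Z$. This face in turn determines a set of hyperplanes through $\delta_0$, which we say that $\chi$ \emph{sees} (Definition \ref{def:see}).

\begin{theorem}{\rm (cf.\ Theorem \ref{thm:criterion})}
Let $H_1,H_2\in\calH$ pass through $\delta_0$, and assume that no weight sees both of them. Then any meridians of $H_1$ and $H_2$ in a small ball around $\delta_0$ act by commuting autoequivalences on $D^b(X_\ell)$, and on $D^b(Y_\ell)$ in the symplectic case.
\end{theorem}

If a third hyperplane contains $H_1\cap H_2$, the two meridians can be chosen to generate a free group, and we obtain a kernel. The proof shows that the weights which do not see $H_i$ generate a subcategory preserved by all wall-crossings near $\delta_0$. It uses the complexes and the induction of \v Spenko--Van den Bergh \cite{SVdB1} and of \cite{HLS}. Sorting the weights of a window by faces of $Z$ goes back to \cite{SVdB2}, and to \cite{Pa} for quivers. The criterion is an analogue of the fact that twists along orthogonal spherical objects commute (\cite{ST}).

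In section 4, we apply the criterion to Hilbert schemes.

\begin{theorem}{\rm (cf.\ Theorem \ref{thm:hilb})}
Let $\Sigma$ be the minimal resolution of a Kleinian singularity, and let $n\in\{7,10,11\}$ or $n\geq13$. Then the action of $\pi_1(\calK)$ on $D^b(\Hilb^n\Sigma)$ is not faithful. Its kernel contains the commutator subgroup of a free group of rank two. The same holds for the moduli spaces of framed sheaves of any rank $r$ on $\Sigma$ given by the affine quiver with dimension vector $n$ times the minimal imaginary root.
\end{theorem}

For a nonabelian group, $\calH$ may contain redundant hyperplanes. Our subgroup does not come from them: it remains free in the complement of just three hyperplanes, all attached to real roots (Remark \ref{rem:roots}). The smallest case of the theorem is $\Hilb^7(T^*\mathbb{P}^1)$, which has Picard rank two.

Finally, in section 5, we treat tori. Here $\calK$ is, up to a translation, the complement of the GKZ discriminant (\cite{Ki}), which is the space considered in \cite{DS}.

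\begin{theorem}{\rm (cf.\ Theorem \ref{thm:toric})}
For each odd prime $p$, there are a smooth hypertoric variety of dimension $4p-2$ and a smooth toric Calabi--Yau variety of dimension $p^2+2p-1$ with the following property. The group $\pi_1(\calK)$ contains the pure braid group on $p$ strands, and this subgroup acts on the derived category through its abelianization.
\end{theorem}

\section{Preliminary - windows and the wall-crossing action}

In this section, we recall the construction of \cite{HLS}. We describe the arrangement as in \cite[sections 4 and 5]{SVdB3}. We work over $\C$, and all categories and functors carry their natural dg enhancements.

Let $G$ be a connected reductive group with maximal torus $T$, character lattice $M$, cocharacter lattice $N$ and Weyl group $W$. Let $M^+$ be the set of dominant weights, let $\rho$ be half the sum of the positive roots, and put $\Theta:=M_\R^W$. Let $X$ be a self-dual representation of $G$. We list its nonzero weights with multiplicities as $\pm\beta_1,\ldots,\pm\beta_s$, and we assume that they span $M_\R$. Set
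\[
Z:=\sum_{j}\bigl[-\tfrac12,\tfrac12\bigr]\beta_j,\qquad h(\lambda):=\frac12\sum_j|\pr{\lambda}{\beta_j}|,\qquad \sigma:=\rho+\frac12\sum_j\beta_j .
\]

\begin{definition}
A primitive $\lambda\in N$ is a \emph{facet normal} if $\lambda^\perp$ is spanned by some of the $\beta_j$. An element $\ell\in\Theta$ is \emph{generic} if $\pr{\lambda}{\ell}\neq0$ for all facet normals $\lambda$.
\end{definition}

The zonotope $Z$ is $W$-invariant, and it is cut out by the inequalities $\pr{\lambda}{x}\leq h(\lambda)$ for the facet normals $\lambda$. We assume that there is a generic $\ell$ with $X^{ss}(\ell)\neq\emptyset$, and we write $X_\ell:=[X^{ss}(\ell)/G]$. Let $\calH$ be the arrangement in $\Theta$ formed by the hyperplanes
\begin{equation}\label{eq:H}
\pr{\lambda}{\delta-\sigma}=k\qquad(\lambda\text{ a facet normal},\ k\in\Z).
\end{equation}
Since $h(\lambda)\equiv\pr{\lambda}{\sigma-\rho}$ modulo $\Z$, these are the hyperplanes $\pr{\lambda}{\chi+\rho-\delta}=h(\lambda)$ with $\chi\in M$. We put $\calK:=(\Theta_\C\setminus\calH_\C)/M^W$. The group $\pi_1(\Theta_\C\setminus\calH_\C)$ is a subgroup of $\pi_1(\calK)$, and all our loops lie in it.

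For $\delta\in\Theta$ and $\chi\in M^+$, we set
\[
\calL_\delta:=\{\chi\in M^+\mid \chi+\rho-\delta\in Z\},\qquad P_\chi:=V(\chi)\otimes\calO_X .
\]
The finite set $\calL_\delta$ is constant on each chamber $C$ of $\calH$, and we denote it by $\calL_C$. Put $P_C:=\bigoplus_{\chi\in\calL_C}P_\chi$ and $\Lambda_C:=\End_{[X/G]}(P_C)$. The \emph{window} $\calM_C$ is the thick subcategory of $D^b([X/G])$ generated by $P_C$. It is equivalent to the category of perfect $\Lambda_C$-modules.

A \emph{crossing} $(C,C',\ell)$ consists of two adjacent chambers and a generic $\ell$. For $\delta\in C$ and $\delta'\in C'$, it defines the broken line through $\delta$, $\delta+\sqrt{-1}\ell$, $\delta'+\sqrt{-1}\ell$ and $\delta'$, which avoids $\calH_\C$.

\begin{theorem}{\rm (\cite[Theorem 3.2 and section 6]{HLS})}\label{thm:HLS}
\begin{itemize}
\item[(1)] For a chamber $C$ and a generic $\ell$, the restriction $r_{C,\ell}:\calM_C\to D^b(X_\ell)$ is an equivalence.
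\item[(2)] There is an action of the fundamental groupoid of $\Theta_\C\setminus\calH_\C$ on the windows in which the path of a crossing acts by $\Phi^\ell_{C,C'}:=r_{C',\ell}^{-1}\circ r_{C,\ell}$. Together with the tensor products by characters, it gives an action of $\pi_1(\calK)$ on $D^b(X_\ell)$.
\end{itemize}
\end{theorem}

In particular, $X^{ss}(\ell)$ is nonempty for every generic $\ell$, and $P_C$ restricts to a tilting bundle on $X_\ell$. In terms of modules, $\Phi^\ell_{C,C'}$ is the derived tensor product with the complex of bimodules $K^\ell_{C,C'}:=R\Hom_{X_\ell}(P_{C'},P_C)$.

Next, let $R$ be a symplectic representation with moment map $\mu$, and take $X=R\oplus\gerg$. We call this the \emph{symplectic case}. Let $Y_\ell:=[\mu^{-1}(0)^{ss}(\ell)/G]$. Let $\Gm$ scale $\gerg$, and let $f(x,\xi):=\mu(x)(\xi)$, which is a $G$-invariant function on $X$ of degree one. Let $X'\subset X$ and $X'_\ell\subset X_\ell$ be the zero loci of $f$. Let $\calM'_C\subset D^b([X'/G\times\Gm])$ consist of the objects whose direct images on $[X/G]$ lie in $\calM_C$. The restriction of $P_C$ to $X'_\ell$ is a tilting bundle with endomorphism algebra $\Lambda_C/f$. Both $\calM'_C$ and $D^b_{\Gm}(X'_\ell)$ are thereby identified with the bounded derived category of finitely generated graded $\Lambda_C/f$-modules.

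\begin{theorem}{\rm (\cite[sections 5 and 6]{HLS})}\label{thm:HLS2}
In the symplectic case, $D^b(Y_\ell)$ is equivalent to the quotient of $D^b_{\Gm}(X'_\ell)$ by the perfect complexes. The functors between the categories $\calM'_C$ defined by the formula in Theorem \ref{thm:HLS} (2) induce an action of $\pi_1(\calK)$ on $D^b(Y_\ell)$.
\end{theorem}

Here $\Lambda_C$ is a flat graded $\C[f]$-algebra. A \v Cech complex represents $K^\ell_{C,C'}$ as a complex of graded bimodules on which $f$ is central. The crossing $(C,C',\ell)$ acts on $\calM'_C$ by the derived tensor product with $K^\ell_{C,C'}\otimes^L_{\C[f]}\C$.

Finally, we describe local loops. Fix $\delta_0\in\Theta$. Let $\calH_0$ be the set of hyperplanes of $\calH$ through $\delta_0$, and let $B\subset\Theta_\C$ be a ball around $\delta_0$ which meets no other hyperplane. A chamber is \emph{local} if its closure contains $\delta_0$. In this case $\calL_C\subset\calL_{\delta_0}$. A \emph{word} is a composable sequence of crossings between local chambers. We use the same letter for a word and for the composite functor. The reversed word $\bar u$ is obtained by reversing the order and replacing each $(C,C',\ell)$ with $(C',C,\ell)$.

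Every path in $B\setminus\calH_\C$ between real points is homotopic to the path of a word (\cite{Sa}). All meridians of $H\in\calH_0$ in $B\setminus\calH_\C$ are conjugate up to inversion. Hence each of them is represented by a word
\begin{equation}\label{eq:meridian}
\bar u\circ\Phi^{-\ell}_{D',D}\circ\Phi^{\ell}_{D,D'}\circ u,
\end{equation}
where $D$ and $D'$ are adjacent along $H$. We call such a word a \emph{local meridian} of $H$. Reverses and conjugates of local meridians of $H$ are again of the form \eqref{eq:meridian}.

\section{A criterion for two meridians to commute}

In this section, we prove the criterion (Theorem \ref{thm:criterion}). The point $\delta_0$ is fixed throughout. For $x\in Z$, we set
\[
F(x):=\{u\in M_\R\mid x\pm\varepsilon u\in Z\text{ for some }\varepsilon>0\}.
\]
This is the linear space parallel to the smallest face of $Z$ containing $x$. It is spanned by the $\beta_j$ which it contains. For $\chi\in\calL_{\delta_0}$, we put $F_\chi:=F(\chi+\rho-\delta_0)$.

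\begin{lemma}\label{lem:integral}
If $\lambda\in N$ vanishes on $F_\chi$, then $\pr{\lambda}{\delta_0-\sigma}\in\Z$.
\end{lemma}
\begin{proof}
Write $\chi+\rho-\delta_0=\sum_jc_j\beta_j$ with $|c_j|\leq\frac12$. If $|c_j|<\frac12$, then $\beta_j\in F_\chi$, so $\pr{\lambda}{\beta_j}=0$. Therefore $\pr{\lambda}{\chi+\rho-\delta_0}\equiv-\frac12\sum_j\pr{\lambda}{\beta_j}$ modulo $\Z$, which is the claim.
\end{proof}

\begin{definition}\label{def:see}
\begin{itemize}
\item[(1)] A weight $\chi\in\calL_{\delta_0}$ \emph{sees} $H\in\calH_0$ if there is a facet normal $\lambda$ which vanishes on $F_\chi$ and satisfies $H=\delta_0+(\lambda^\perp\cap\Theta)$. We denote by $\calI_H$ the set of weights which do not see $H$.
\item[(2)] A subset $\calI\subset\calL_{\delta_0}$ is \emph{saturated} if it contains every $\chi'\in\calL_{\delta_0}$ such that $F_{\chi'}\supset wF_\chi$ for some $\chi\in\calI$ and $w\in W$. For a local chamber $C$, we denote by $\calM_C(\calI)$ the thick subcategory generated by the $P_\chi$ with $\chi\in\calI\cap\calL_C$.
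\end{itemize}
\end{definition}

\begin{lemma}\label{lem:IH}
The set $\calI_H$ is saturated. If local chambers $D$ and $D'$ are adjacent along $H$, then $\calM_D(\calI_H)=\calM_{D'}(\calI_H)$.
\end{lemma}
\begin{proof}
Suppose that $F_{\chi'}\supset wF_\chi$ and that $\chi'$ sees $H$ by means of $\lambda$. Then $w^{-1}\lambda$ vanishes on $F_\chi$ and agrees with $\lambda$ on $\Theta$. So $\chi$ sees $H$, and the first claim follows.

Let $\chi\in\calI_H$, and let $\delta$ be close to $\delta_0$. Then $\chi\in\calL_\delta$ if and only if $\pr{\lambda}{\delta-\delta_0}\geq0$ for all facet normals $\lambda$ with $\pr{\lambda}{\chi+\rho-\delta_0}=h(\lambda)$. Each such $\lambda$ vanishes on $F_\chi$, so it defines a hyperplane of $\calH_0$ different from $H$. The chambers $D$ and $D'$ lie on the same side of this hyperplane. Thus $\calI_H\cap\calL_D=\calI_H\cap\calL_{D'}$.
\end{proof}

The main step is the following refinement of the essential surjectivity in Theorem \ref{thm:HLS} (1).

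\begin{proposition}\label{prop:saturated}
Let $\calI$ be saturated, let $C$ be a local chamber, and let $\ell$ be generic. Then $P_\chi|_{X_\ell}$ lies in $r_{C,\ell}(\calM_C(\calI))$ for every $\chi\in\calI$. In particular, every word from $C'$ to $C$ maps $\calM_{C'}(\calI)$ into $\calM_C(\calI)$.
\end{proposition}
\begin{proof}
Choose $\delta\in C$ so close to $\delta_0$ that, for all $\chi\in\calL_{\delta_0}$ and all facet normals $\lambda$,
\begin{equation}\label{eq:close}
\pr{\lambda}{\chi+\rho-\delta_0}<h(\lambda)\ \Longrightarrow\ \pr{\lambda}{\chi+\rho-\delta}<h(\lambda).
\end{equation}
For $y\in M_\R$, let $t(y)$ be the maximum of $\pr{\lambda}{y}/h(\lambda)$ over the facet normals. Put $d(y):=\codim F(y/t(y))$ if $y\neq0$, and $d(0):=0$. Both functions are $W$-invariant. Since $\calI$ is finite, we may argue by induction on the pair $(t(y),d(y))$ in the lexicographic order, where $y=\chi+\rho-\delta$.

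If $t(y)\leq1$, then $\chi\in\calL_C$ and there is nothing to prove. Assume that $t:=t(y)>1$, and let $\lambda$ attain the maximum. Put $x:=\chi+\rho-\delta_0$. By \eqref{eq:close}, we have $\pr{\lambda}{x}=h(\lambda)$. For a positive root $\alpha$, it follows that
\[
\pr{\lambda}{x}-\pr{\lambda}{\alpha}\pr{\alpha^\vee}{x}=\pr{s_\alpha\lambda}{x}\leq h(s_\alpha\lambda)=\pr{\lambda}{x}.
\]
Since $\pr{\alpha^\vee}{x}>0$, the cocharacter $\lambda$ is dominant.

After changing the signs of some $\beta_j$, we may assume that $\pr{\lambda}{\beta_j}\geq0$ for all $j$. Let $J:=\{j\mid\pr{\lambda}{\beta_j}>0\}$. For $S\subset J$, put $\beta_S:=\sum_{j\in S}\beta_j$. If $\chi-\beta_S+\rho$ is regular, let $\chi_S\in M^+$ be the weight such that $\chi_S+\rho$ is $W$-conjugate to it. Thus $\chi_\emptyset=\chi$.

First, we show that $\chi_S\in\calI$, and that $\chi_S$ precedes $\chi$ in the induction if $S\neq\emptyset$. The facet of $Z$ with outer normal $\lambda$ is
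\[
Z_\lambda=\tfrac12\beta_J+\sum_{j\notin J}\bigl[-\tfrac12,\tfrac12\bigr]\beta_j .
\]
Hence $Z_\lambda-c\beta_S\subset Z$ for $0\leq c\leq1$. If $z\in Z_\lambda$, then the smallest face containing $z$ lies in $Z_\lambda$, so $F(z-c\beta_S)\supset F(z)$. Taking $z=x$ and $c=1$, we get $\chi_S\in\calL_{\delta_0}$ and $F_{\chi_S}\supset wF_\chi$ for some $w\in W$. So $\chi_S\in\calI$.

Now take $z=y/t$ and $c=1/t$. We get $t(y-\beta_S)\leq t$. For $j\in S$, the coefficient of $\beta_j$ in $z-c\beta_S$ is $\frac12-\frac1t$, which lies strictly between $-\frac12$ and $\frac12$. So $F(z-c\beta_S)$ contains both $F(z)$ and $\beta_j$, while $\beta_j\notin\lambda^\perp\supset F(z)$. Thus, for $S\neq\emptyset$, either $t(y-\beta_S)<t$, or $t(y-\beta_S)=t$ and $d(y-\beta_S)<d(y)$.

Next, we express $P_\chi|_{X_\ell}$ in terms of the $P_{\chi_S}$. Let $X^-$ (resp.\ $X^+$) be the sum of the weight spaces of $X$ on which $\lambda\leq0$ (resp.\ $\lambda\geq0$). Since $\lambda$ is dominant, $X^\pm$ is stable under the Borel subgroup $B^\pm$ with positive (resp.\ negative) roots. Consider the sheaves
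\[
\calO_{X^-}\otimes\chi\ \text{ on }[X/B^-],\qquad \calO_{X^+}\otimes(\chi-\beta_J+2\rho)\ \text{ on }[X/B^+],
\]
and let $Q^-$ and $Q^+$ be their derived direct images on $[X/G]$. Their Koszul resolutions are filtered by shifts of the line bundles of weights $\chi-\beta_S$ and $\chi-\beta_S+2\rho$ respectively, with each $S\subset J$ occurring once. By the Borel--Weil--Bott theorem, the direct image of such a line bundle is a shift of $P_{\chi_S}$ if $\chi_S$ is defined, and is zero otherwise. So each of $Q^\pm$ is an iterated extension of shifts of the $P_{\chi_S}$.

The object $Q^\pm$ is supported on $G\cdot X^\pm$. Since $\pr{\lambda}{\ell}\neq0$, one of these two sets is $\ell$-unstable by the Hilbert--Mumford criterion. The corresponding object vanishes on $X_\ell$. Therefore $P_\chi|_{X_\ell}$ lies in the triangulated subcategory generated by the $P_{\chi_S}|_{X_\ell}$ with $S\neq\emptyset$. By induction, it lies in $r_{C,\ell}(\calM_C(\calI))$.

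The last claim follows by applying the first one to each crossing of the word.
\end{proof}

To compare functors, let $U$ be the intersection of the finitely many open sets $X^{ss}(\ell)$ with $\ell$ generic. It is dense in $X$. By definition, each crossing functor $\Phi$ comes with a natural isomorphism $\Phi(\calE)|_U\cong\calE|_U$. Composing these, we get a natural isomorphism $\kappa_g:g(\calE)|_U\to\calE|_U$ for each word $g$. We say that $g$ \emph{fixes} $\calE$ if $\kappa_g$ is the restriction of an isomorphism $g(\calE)\to\calE$ in $D^b([X/G])$.

\begin{lemma}\label{lem:fix}
A local meridian of $H$ based at $C$ fixes every object of $\calM_C(\calI_H)$.
\end{lemma}
\begin{proof}
We note three formal facts.
\begin{itemize}
\item[(i)] $\Phi^\ell_{D,D'}$ fixes every object of $\calM_D\cap\calM_{D'}$. Indeed, the isomorphism $\Phi^\ell_{D,D'}(\calE)\cong\calE$ over $X_\ell$ lifts, because $r_{D',\ell}$ is fully faithful.
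\item[(ii)] If $g$ and $g'$ fix $\calE$, then so does $g'g$, by the naturality of $\kappa_{g'}$.
\item[(iii)] If $g$ is a closed word which fixes $u(\calE)$, then $\bar ugu$ fixes $\calE$. It suffices to treat a single crossing $u=(D,D',\ell)$. We apply $\bar u$ to the isomorphism $gu(\calE)\to u(\calE)$, and we compose the result with the lift to $\calM_D$ of the isomorphism $\bar uu(\calE)\cong\calE$ over $X_\ell$. By naturality, the composite restricts to $\kappa_{\bar ugu}$.
\end{itemize}
Now write the meridian as in \eqref{eq:meridian}, and let $\calE\in\calM_C(\calI_H)$. By Proposition \ref{prop:saturated} and Lemma \ref{lem:IH}, we have $u(\calE)\in\calM_D(\calI_H)=\calM_{D'}(\calI_H)$. The claim follows from (i), (ii) and (iii).
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $H_1,H_2\in\calH_0$, and assume that no $\chi\in\calL_{\delta_0}$ sees both of them. Let $m_1$ and $m_2$ be local meridians of $H_1$ and $H_2$ based at the same chamber $C$. Then $m_1$ and $m_2$ act by commuting autoequivalences on $D^b(X_\ell)$. In the symplectic case, the same holds on $D^b(Y_\ell)$.
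\end{theorem}
\begin{proof}
Consider the word
\[
c:=m_1m_2\bar m_1\bar m_2=m_1\cdot(m_2\bar m_1\bar m_2)=(m_1m_2\bar m_1)\cdot\bar m_2 .
\]
It is a product of two local meridians of $H_1$, and also a product of two local meridians of $H_2$. By assumption, each $\chi\in\calL_C$ lies in $\calI_{H_1}$ or in $\calI_{H_2}$. So $c$ fixes each $P_\chi$ by Lemma \ref{lem:fix}, and we get an isomorphism $\varphi:c(P_C)\to P_C$ extending $\kappa_c$.

For $a\in\Lambda_C$, the endomorphisms $\varphi\circ c(a)\circ\varphi^{-1}$ and $a$ agree on $U$ by the naturality of $\kappa_c$. Since $P_C$ is a vector bundle and $U$ is dense, they are equal. The functor $c$ is the derived tensor product with a complex of bimodules $K_c\cong R\Hom(P_C,c(P_C))$, which is the derived tensor product of the complexes $K^\ell_{D,D'}$ along the word. We have just shown that its only cohomology is the diagonal bimodule $\Lambda_C$, in degree zero. Thus $K_c\cong\Lambda_C$, and $c$ is isomorphic to the identity of $\calM_C\simeq D^b(X_\ell)$.

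In the symplectic case, $K_c$ is a complex of graded $\Lambda_C^{\mathrm{op}}\otimes_{\C[f]}\Lambda_C$-modules. The object $c(P_C)$ and the map $\kappa_c$ are $\Gm$-equivariant. Hence so is $\varphi$, being a map of vector bundles which is equivariant on $U$. Therefore $K_c\cong\Lambda_C$ in the derived category of such graded modules. Derived base change along $\C[f]\to\C$ commutes with composition of bimodules. So $c$ acts on $\calM'_C$ by $K_c\otimes^L_{\C[f]}\C\cong\Lambda_C/f$, that is, by the identity. By Theorem \ref{thm:HLS2}, it acts by the identity on $D^b(Y_\ell)$.
\end{proof}

\begin{corollary}\label{cor:kernel}
In the setting of Theorem \ref{thm:criterion}, assume that there is $H_3\in\calH_0$ such that $H_1,H_2,H_3$ are distinct and $H_3\supset H_1\cap H_2$. Then $\pi_1(\calK)$ contains a free group of rank two whose commutator subgroup acts trivially. This free group lies in $\pi_1(\Theta_\C\setminus\calH_\C)$ and injects into $\pi_1(\Theta_\C\setminus(H_1\cup H_2\cup H_3)_\C)$.
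\end{corollary}
\begin{proof}
Choose equations $l_i$ of $H_i$ with $l_3=l_1-l_2$. The function $l_1/l_2$ maps $\Theta_\C\setminus(H_1\cup H_2\cup H_3)_\C$ to $\mathbb{P}^1\setminus\{0,1,\infty\}$, and it is surjective on fundamental groups. The source deformation retracts to its intersection with $B$, and removing further hyperplanes preserves surjectivity. So $\pi_1(B\setminus\calH_\C)\to\pi_1(\mathbb{P}^1\setminus\{0,1,\infty\})$ is surjective.

Meridians of $H_1$ and $H_2$ map to meridians of $0$ and $\infty$. After conjugating them, we may assume that they map to a basis of the free group $\pi_1(\mathbb{P}^1\setminus\{0,1,\infty\})$. They then generate the required subgroup, by Theorem \ref{thm:criterion}.
\end{proof}

\section{Hilbert schemes of points on ALE spaces}

In this section, we apply Corollary \ref{cor:kernel} to Nakajima quiver varieties of affine type.

Let $Q$ be a quiver of affine ADE type, with vertex set $I$ and extending vertex $0$. Let $m_{ij}$ be the number of edges between $i$ and $j$, and let $\dd$ be the minimal imaginary root. Then $\dd_0=1$ and $\sum_jm_{ij}\dd_j=2\dd_i$. Fix $n,r\geq1$, put $v:=n\dd$, and take
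\[
G=\prod_{i\in I}GL(v_i),\qquad R=T^*\Bigl(\bigoplus_{i\to j}\Hom(\C^{v_i},\C^{v_j})\oplus\Hom(\C^r,\C^{v_0})\Bigr),\qquad X=R\oplus\gerg .
\]
Then $Y_\ell$ is a smooth Nakajima quiver variety. Let $\Sigma$ be the minimal resolution of the corresponding Kleinian singularity. For $\ell$ in a suitable chamber, $Y_\ell$ is a moduli space of framed torsion-free sheaves of rank $r$ on $\Sigma$ (\cite{Na}). For $r=1$, it is $\Hilb^n\Sigma$ (\cite{Ku}).

First, we describe $\calH$. Let $V$ be a set with $v_i$ points over each $i\in I$, so that $M=\Z^V$. We define a graph $\Gamma$ on $V\sqcup\{\infty\}$ as follows:
\begin{itemize}
\item two distinct points over the same vertex are joined by one edge;
\item two points over $i\neq j$ are joined by $m_{ij}$ edges;
\item each point over $0$ is joined to $\infty$ by $r$ edges.
\end{itemize}
The $\beta_j$ are the vectors $e_p-e_q$ for the edges $pq$ of $\Gamma$, where $e_\infty=0$. For $S\subset V$, let $\lambda_S\in N$ be the sum of the coordinates in $S$, and let $\dim S\in\Z^I$ count the points of $S$ over each vertex. We have $\Theta=\R^I$, and $\pr{\lambda_S}{\theta}=\theta\cdot\dim S$.

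A subspace $F$ spanned by some of the $\beta_j$ corresponds to a partition of $V\sqcup\{\infty\}$ into connected parts. We call the parts not containing $\infty$ the \emph{blocks} of $F$. The $\lambda_S$ for the blocks $S$ form a basis of $F^\perp$. In particular, the facet normals are the $\pm\lambda_S$ such that $S\neq\emptyset$ and both $S$ and its complement are connected. So $\ell=(1,\ldots,1)$ is generic, and the assumptions of section 2 hold.

For a point $p$ over $i$, the $p$-th coordinate of $2\sigma$ is congruent modulo $2$ to $v_i-1$ plus the valency of $p$. This valency is $(v_i-1)+2v_i$ if $i\neq0$, and it is larger by $r$ if $i=0$. Hence $\sigma\equiv\sigma_0$ modulo $M$, where $\sigma_0:=\frac r2\sum_{p\text{ over }0}e_p\in\Theta$. In the coordinate $\theta:=\delta-\sigma_0$, the hyperplanes \eqref{eq:H} become
\[
\theta\cdot\dim S\in\Z\qquad(\lambda_S\text{ a facet normal}).
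\]

Fix a vertex $i\neq0$, and let $\alpha\in\Z^I$ be its simple root. Let $\gamma=a\dd\pm\alpha$ with $0<a<n$. Then $\gamma$ and $v-\gamma$ are positive real roots with nonzero coefficient at $0$. Their supports are therefore connected and contain $0$. So $\lambda_S$ is a facet normal whenever $\dim S=\gamma$, and the hyperplanes $\theta\cdot\gamma\in\Z$ belong to $\calH$.

Now assume that
\begin{equation}\label{eq:range}
3m<n<4m\qquad\text{for some integer }m\geq2 .
\end{equation}
The vector $\dd$ and the simple roots $\alpha_j$ ($j\neq0$) form a basis of $\Z^I$. We choose $\delta_0=\sigma_0+\theta_0$ so that
\[
\theta_0\cdot\dd=\frac1{2m},\qquad \theta_0\cdot\alpha=\frac12,
\]
and so that $1$ and the numbers $\theta_0\cdot\alpha_j$ ($j\neq0,i$) are linearly independent over $\mathbb{Q}$. Then the three hyperplanes
\[
H_1:\theta\cdot(3m\dd+\alpha)=2,\qquad H_2:\theta\cdot(3m\dd-\alpha)=1,\qquad H_3:\theta\cdot(m\dd+\alpha)=1
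\]
are distinct, belong to $\calH_0$, and satisfy $H_3\supset H_1\cap H_2$.

\begin{lemma}\label{lem:block}
Let $\chi\in\calL_{\delta_0}$, and let $S$ be a block of $F_\chi$. Then the number of points of $S$ over $0$ is a positive multiple of $m$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:integral}, we have $\theta_0\cdot\dim S\in\Z$. By the choice of $\theta_0$, this means that $\dim S=a\dd+b\alpha$ with $a+mb\equiv0$ modulo $2m$. The number of points over $0$ is $a$, and it is a multiple of $m$.

Suppose that $a=0$. Then $S$ consists of $b$ points over $i$, and $b$ is even, so $b\geq2$. Put $x:=\chi+\rho-\delta_0$. Choose $\lambda\in N_\R$ whose maximum on $Z$ is attained exactly on the smallest face containing $x$. Since $x$ lies in the relative interior of this face, we can write $x=\sum_jc_j\beta_j$, where
\[
|c_j|<\tfrac12\ \text{ if }\beta_j\in F_\chi,\qquad c_j=\tfrac12\operatorname{sign}\pr{\lambda}{\beta_j}\ \text{ otherwise.}
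\]
The coordinates of $\lambda$ are constant on $S$, and all points of $S$ have the same edges to each point outside $S$. So the edges leaving $S$ contribute the same amount to all coordinates $x_p$ with $p\in S$. Each $p\in S$ lies on exactly $b-1$ edges inside $S$, and their contribution has absolute value less than $(b-1)/2$. Thus $|x_p-x_q|<b-1$ for all $p,q\in S$.

On the other hand, $\chi+\rho$ is strictly dominant and $\delta_0$ is $W$-invariant. So the $b$ numbers $x_p$ ($p\in S$) are distinct and differ by integers. Two of them differ by at least $b-1$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:notboth}
No $\chi\in\calL_{\delta_0}$ sees both $H_1$ and $H_2$.
\end{lemma}
\begin{proof}
Suppose that $\chi$ sees $H_1$ by means of $\pm\lambda_S$. Since $\lambda_S\in F_\chi^\perp$, the set $S$ is a union of blocks. Moreover, $\dim S$ is a positive multiple of the primitive vector $3m\dd+\alpha$. As there are only $n<4m$ points over $0$, we get $\dim S=3m\dd+\alpha$.

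Fewer than $m$ points over $0$ lie outside $S$. By Lemma \ref{lem:block}, no block lies outside $S$. So the union of all blocks has dimension $3m\dd+\alpha$. If $\chi$ also saw $H_2$, the same argument would show that this union has dimension $3m\dd-\alpha$. This is impossible.
\end{proof}

\begin{theorem}\label{thm:hilb}
Let $r\geq1$, and let $n\in\{7,10,11\}$ or $n\geq13$. Then $\pi_1(\calK)$ contains a free group of rank two whose commutator subgroup acts trivially on $D^b(Y_\ell)$. In particular, the action on $D^b(\Hilb^n\Sigma)$ is not faithful.
\end{theorem}
\begin{proof}
Condition \eqref{eq:range} gives $n=7$ for $m=2$, and $n=10,11$ for $m=3$. For $m\geq4$ we have $3(m+1)<4m$, so the corresponding ranges cover all $n\geq13$. The claim now follows from Lemma \ref{lem:notboth} and Corollary \ref{cor:kernel}.
\end{proof}

\begin{remark}\label{rem:roots}
The arrangement $\calH$ is defined by the ambient representation $X$, and one may prefer a smaller periodic arrangement adapted to $Y_\ell$. By the last part of Corollary \ref{cor:kernel}, our free group survives as long as $H_1$, $H_2$ and $H_3$ are kept. So whenever the action factors through the complement of such an arrangement, it is still not faithful.

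These three hyperplanes come from the real roots $a\dd\pm\alpha$ with $0<a<n$. For $r=1$, their linear parts are GIT walls of $\Hilb^n\Sigma$ (\cite{BC}). In type $A$, they are, up to a common translation, singular loci of the quantum differential equation (\cite[section 7.1]{MO}).
\end{remark}

\begin{example}
For $\Hilb^7(T^*\mathbb{P}^1)$, we have $m=2$, and $\calK$ is an open subset of $(\C^*)^2$ with coordinates $z=e^{2\pi\sqrt{-1}\,\theta\cdot\dd}$ and $w=e^{2\pi\sqrt{-1}\,\theta\cdot\alpha}$. The three walls are the curves $z^6w=1$, $z^6=w$ and $z^2w=1$, which meet at $(z,w)=(\sqrt{-1},-1)$. Near this point, the monodromies around the first two curves commute, although their meridians can be chosen to generate a free group.
\end{example}

\section{Hypertoric varieties and Lawrence toric varieties}

In this section, $G=T$ is a torus, and we obtain larger subgroups of $\pi_1(\calK)$ whose images are abelian.

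Let $\Gamma$ be a connected oriented graph with edge set $E$. Let $N:=H_1(\Gamma,\Z)\subset\Z^E$ and $T:=N\otimes\C^*$. This torus acts on $\C^E$, and its weights $\beta_e$ are the coordinate functions on $N$. They form a unimodular configuration. Put $R:=T^*\C^E$. For generic $\ell$, the GIT quotient $X_\ell(\Gamma)$ of $R$ is a smooth toric Calabi--Yau variety, called a Lawrence toric variety. The hyperk\"ahler quotient $Y_\ell(\Gamma)$ is a smooth hypertoric variety (\cite{HS}). Their dimensions are $2|E|-\operatorname{rank}N$ and $2(|E|-\operatorname{rank}N)$.

The representations $R$ and $R\oplus\mathfrak{t}$ have the same nonzero weights. So they have the same $Z$, $\calH$ and $\calK$, and Theorem \ref{thm:criterion} applies to both varieties. The facet normals are the simple cycles of $\Gamma$, with either orientation. In the coordinate $\theta:=\delta-\sigma$, the hyperplanes of $\calH$ are $\pr{\lambda}{\theta}\in\Z$ for the simple cycles $\lambda$.

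Let $L\subset N_\R$ be a rational subspace. We say that $\delta_0=\sigma+\theta_0$ is \emph{very general for $L$} if $\theta_0$ vanishes on $L$ and $\pr{\lambda}{\theta_0}\notin\Z$ for all $\lambda\in N\setminus L$. Such points exist. For them, $\calH_0$ consists of one hyperplane for each pair $\pm\lambda$ of simple cycles in $L$.

\begin{lemma}\label{lem:graph}
Let $\delta_0$ be very general for $L$. Let $\lambda_1,\lambda_2\in L$ be simple cycles, and let $\Gamma'$ be the union of their supports. If $\dim H_1(\Gamma',\R)>\dim L$, then no $\chi\in\calL_{\delta_0}$ sees both of the corresponding hyperplanes.
\end{lemma}
\begin{proof}
Suppose that $\chi$ sees both. Since $\Theta=M_\R$, both $\lambda_1$ and $\lambda_2$ vanish on $F_\chi$. So $\beta_e\notin F_\chi$ for each edge $e$ of $\Gamma'$. As $F_\chi$ is spanned by the $\beta_e$ which it contains, every cycle in $\Gamma'$ vanishes on $F_\chi$. By Lemma \ref{lem:integral}, we get $H_1(\Gamma',\Z)\subset L$. This contradicts the assumption.
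\end{proof}

\begin{theorem}\label{thm:toric}
\begin{itemize}
\item[(1)] Let $p$ be an odd prime, and let $\Gamma$ be the complete bipartite graph $K_{p,p}$. Then $\pi_1(\calK)$ contains the pure braid group on $p$ strands, and this subgroup acts on $D^b(X_\ell(\Gamma))$ and on $D^b(Y_\ell(\Gamma))$ through its abelianization. Here $\dim X_\ell(\Gamma)=p^2+2p-1$ and $\dim Y_\ell(\Gamma)=4p-2$.
\item[(2)] If $\Gamma$ contains a subdivision of $K_{3,3}$, then the actions of $\pi_1(\calK)$ on $D^b(X_\ell(\Gamma))$ and on $D^b(Y_\ell(\Gamma))$ are not faithful.
\end{itemize}
\end{theorem}
\begin{proof}
(1) We have $|E|=p^2$ and $\operatorname{rank}N=(p-1)^2$, which gives the dimensions. Label both parts of $\Gamma$ by $\Z/p$, and orient all edges from the first part to the second. For $k\in\Z/p$, let $\mu_k\in\Z^E$ be the sum of the edges $(i,i+k)$. These are $p$ disjoint perfect matchings. Since $p$ is prime, $\mu_k-\mu_l$ is a Hamiltonian cycle for $k\neq l$. Let
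\[
L:=\Bigl\{\sum_kc_k\mu_k\ \Big|\ \sum_kc_k=0\Bigr\},
\]
and let $\delta_0$ be very general for $L$. The support of an element of $L$ is a union of matchings, so the only simple cycles in $L$ are the $\mu_k-\mu_l$. Hence $\calH_0$ is the product of the braid arrangement with a linear space, and $\pi_1(B\setminus\calH_\C)$ is the pure braid group on $p$ strands. This group injects into $\pi_1(\calK)$, because the composite
\[
B\setminus\calH_\C\subset\Theta_\C\setminus\calH_\C\subset\Theta_\C\setminus(\calH_0)_\C
\]
is a homotopy equivalence.

Take two of the Hamiltonian cycles which are not equal up to sign. The union $\Gamma'$ of their supports contains at least three matchings. So it is connected and has $2p$ vertices and at least $3p$ edges. Therefore
\[
\dim H_1(\Gamma',\R)\geq p+1>p-1=\dim L .
\]
By Lemma \ref{lem:graph} and Theorem \ref{thm:criterion}, local meridians of any two distinct hyperplanes act by commuting autoequivalences. The pure braid group is generated by one meridian for each hyperplane, so its image is abelian.

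(2) The cycles $\mu_0-\mu_1$, $\mu_1-\mu_2$ and $\mu_0-\mu_2$ of $K_{3,3}$ give simple cycles $\lambda_1$, $\lambda_2$ and $\lambda_1+\lambda_2$ of $\Gamma$. Let $L$ be their span, and let $\delta_0$ be very general for $L$. The union of the supports of $\lambda_1$ and $\lambda_2$ is the whole subdivision of $K_{3,3}$, whose first Betti number is $4>2=\dim L$. The claim follows from Lemma \ref{lem:graph} and Corollary \ref{cor:kernel}.
\end{proof}

\begin{remark}
In (2), three hyperplanes spanned by weights meet in a subspace of codimension two which is not spanned by weights. Coincidences of this kind were observed by Falk \cite{Fa} for discriminantal arrangements.
\end{remark}

We have not determined the whole kernel in any of our examples, and the following remains open.

\begin{question}
Is the kernel normally generated by loops lying in small balls around points of $\calH$? After removing the hyperplanes whose meridians act trivially, is the action on $D^b(\Hilb^n\Sigma)$ faithful for $2\leq n\leq6$?
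\end{question}

\begin{thebibliography}{SVdB3}
\bibitem[ABM]{ABM} R. Anno, R. Bezrukavnikov and I. Mirkovi\'c, \emph{Stability conditions for Slodowy varieties and real variations of stability}, Mosc. Math. J. 15 (2015), 187--203.
\bibitem[BC]{BC} G. Bellamy and A. Craw, \emph{Birational geometry of symplectic quotient singularities}, Invent. Math. 222 (2020), 399--468.
\bibitem[BT]{BT} C. Brav and H. Thomas, \emph{Braid groups and Kleinian singularities}, Math. Ann. 351 (2011), 1005--1017.
\bibitem[DS]{DS} W. Donovan and E. Segal, \emph{Mixed braid group actions from deformations of surface singularities}, Comm. Math. Phys. 335 (2015), 497--543.
\bibitem[DZ]{DZ} W. Donovan and L. Zheng, \emph{Quiver braid group action for a 3-fold crepant resolution}, arXiv:2512.19140.
\bibitem[Fa]{Fa} M. Falk, \emph{A note on discriminantal arrangements}, Proc. Amer. Math. Soc. 122 (1994), 1221--1227.
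\bibitem[HLS]{HLS} D. Halpern-Leistner and S. V Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. 33 (2020), 735--773; arXiv:1601.02030.
\bibitem[HS]{HS} T. Hausel and B. Sturmfels, \emph{Toric hyperk\"ahler varieties}, Doc. Math. 7 (2002), 495--534.
\bibitem[HW]{HW} Y. Hirano and M. Wemyss, \emph{Faithful actions from hyperplane arrangements}, Geom. Topol. 22 (2018), 3395--3433.
\bibitem[IUU]{IUU} A. Ishii, K. Ueda and H. Uehara, \emph{Stability conditions on $A_n$-singularities}, J. Differential Geom. 84 (2010), 87--126.
\bibitem[Ki]{Ki} A. Kite, \emph{Discriminants and quasi-symmetry}, arXiv:1711.08940.
\bibitem[Ku]{Ku} A. Kuznetsov, \emph{Quiver varieties and Hilbert schemes}, Mosc. Math. J. 7 (2007), 673--697.
\bibitem[MO]{MO} D. Maulik and A. Oblomkov, \emph{Quantum cohomology of the Hilbert scheme of points on $A_n$-resolutions}, J. Amer. Math. Soc. 22 (2009), 1055--1091.
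\bibitem[Na]{Na} H. Nakajima, \emph{Sheaves on ALE spaces and quiver varieties}, Mosc. Math. J. 7 (2007), 699--722.
\bibitem[Pa]{Pa} T. P\u adurariu, \emph{Generators for K-theoretic Hall algebras of quivers with potential}, Selecta Math. 30 (2024).
\bibitem[Sa]{Sa} M. Salvetti, \emph{Topology of the complement of real hyperplanes in $\C^N$}, Invent. Math. 88 (1987), 603--618.
\bibitem[ST]{ST} P. Seidel and R. Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001), 37--108.
\bibitem[SVdB1]{SVdB1} \v S. \v Spenko and M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017), 3--67.
\bibitem[SVdB2]{SVdB2} \v S. \v Spenko and M. Van den Bergh, \emph{Semi-orthogonal decompositions of GIT quotient stacks}, Selecta Math. 27 (2021).
\bibitem[SVdB3]{SVdB3} \v S. \v Spenko and M. Van den Bergh, \emph{A class of perverse schobers in Geometric Invariant Theory}, arXiv:1908.04213.
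\bibitem[Zh]{Zh} L. Zheng, \emph{Some faithful algebraic braid twist group actions for 3-fold crepant resolutions}, arXiv:2604.09610.
\end{thebibliography}

\end{document}
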